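\documentclass{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\feas}{feas}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{assumpt}[theo]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The Method of Multipliers with a Fixed Penalty\\ for Nonsmooth Nonconvex Optimization}
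\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classical method of multipliers converges on nonsmooth weakly convex problems with a fixed penalty parameter and one stochastic subgradient step per iteration. The multipliers are never projected, normalized or discounted, and they are not assumed to be bounded. For affine constraints, from any starting point, almost surely all cluster points are KKT points and the objective values converge. This covers the textbook update $\lambda\leftarrow\lambda+\rho c(x)$, and proximal ADMM with any number of blocks, none of which has to be smooth or convex. For nonlinear equality constraints and nonsmooth nonconvex inequality constraints, we prove that the multipliers stay bounded, and we reach the same conclusions. That result needs the Mangasarian--Fromovitz condition and a nearly feasible start, and it holds with high probability when the oracle is noisy. In both cases the complexity is $\widetilde O(\epsilon^{-4})$, as it is without functional constraints. The essential requirement is that the primal stepsize vanish relative to the dual one. Counterexamples show that neither this requirement nor weak convexity can be dropped.
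\end{abstract}

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{NCP}\tag{NCP}
\min_{x\in\X}\ f(x)\qquad\text{s.t.}\qquad c(x)\in\Lambda^\circ ,
\end{equation}
where $\X\subset\R^n$ is compact and convex, and $\Lambda^\circ$ is the polar of a closed convex cone $\Lambda\subseteq\R^p$. The choice $\Lambda=\R^p$ gives $c(x)=0$, and $\Lambda=\R^{p_1}\times\R^{p_2}_+$ gives equalities and inequalities. Both $f$ and $c$ may be nonsmooth and nonconvex. For $\rho\ge1$, put
\[
L(x,y):=f(x)+\inner{y,c(x)},\qquad
L_\rho(x,\lambda):=\max_{y\in\Lambda}\Big\{L(x,y)-\frac1{2\rho}\norm{y-\lambda}^2\Big\}.
\]
The maximizer and the gradient of $L_\rho$ in $\lambda$ are
\[
y(x,\lambda):=\Pi_\Lambda(\lambda+\rho c(x)),\qquad r(x,\lambda):=\big(y(x,\lambda)-\lambda\big)/\rho .
\]
The method of multipliers \cite{Hes,Pow,Roc}, in its single-loop form, is
\begin{equation}\label{MM}\tag{MM}
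\left\{\begin{aligned}
&x_{k+1}=\text{one step of size $\eta_k$ from $x_k$ on }\min_{x\in\X}L_\rho(x,\lambda_k),\\
&\lambda_{k+1}=\lambda_k+\theta_k\,r(x_{k+1},\lambda_k).
\end{aligned}\right.
\end{equation}
For equality constraints, $L_\rho=f+\inner{\lambda,c}+\frac\rho2\norm c^2$ and $\lambda_{k+1}=\lambda_k+\theta_kc(x_{k+1})$. The textbook choice is $\theta_k=\rho$.

\paragraph{Existing works on nonconvex Lagrangian-based methods}
The dual step increases $L_\rho$ by an amount of order $\norm{\lambda_{k+1}-\lambda_k}^2/\theta_k$. The standard nonconvex analysis bounds this increase by the primal movement. It does so through a Lipschitz gradient, which is why the convergence theory of ADMM asks for a smooth block whose constraint matrix has a large enough range \cite{HLR,WYZ}. Smoothness is likewise used in \cite{AW,XW}, and in \cite{BST}, where the multipliers are also assumed to be bounded. See \cite{LDWW} for a recent linearized method with a fixed penalty and classical multiplier updates. Zhang and Luo \cite{ZL} allow a polyhedral set $\X$, with a smooth objective and an additional smoothing sequence in the algorithm.

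For general nonsmooth problems, the results we know of change the method or add hypotheses. They let the penalty grow with the target accuracy \cite{KMM}, impose an implicit Lipschitz property on the subgradients \cite{ZYZ}, or control the multipliers by projection \cite{ABMS}, discounting \cite{KM} or normalization \cite{LCLLX}.

Our starting point is the work of Xiao, Ding, Hu and Toh \cite{XDHT}. They write down \eqref{MM} with a stochastic gradient step \cite[(1.3)]{XDHT} and point out that its behavior on nonsmooth path-differentiable problems is unknown. They then replace the dual step by a normalized and discounted one, under which the method asymptotically minimizes an exact penalty function with a preset weight. This leaves the question for the classical method open:
\begin{quote}\it
On which nonsmooth nonconvex problems does \eqref{MM} converge, with a fixed penalty and with its own multiplier update?
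\end{quote}

\paragraph{Motivations}
Measure time by $t_k=\sum_{i<k}\eta_i$. The constraint value and the multiplier then behave like an oscillator whose frequency is of order $\sqrt{\theta_k/\eta_k}$ and whose damping is of order $\rho$. This picture goes back to Platt and Barr \cite{PB}. When $\eta_k/\theta_k\to0$, the oscillation becomes fast. Instead of asking $L_\rho$ to decrease at every step, we can therefore build a Lyapunov function from moving averages of the iterates. These averages appear only in the analysis.

Several ingredients have precedents. Fast dual steps are used in descent-ascent methods with a \emph{bounded} dual domain \cite{BB,LJJ}. Exponential averages are combined with regret bounds in \cite{ZC}, and the Moreau envelope is used as a stationarity measure in \cite{DD}. Our multiplier bound combines the velocity estimate for monotone evolutions \cite{Bre} with a cross term of the kind used in hypocoercivity \cite{Vil}.

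\paragraph{Contributions}
\begin{itemize}
\item {\bf Global convergence under affine constraints.}
For weakly convex $f$, Theorem \ref{Theo_affine} proves almost sure convergence of \eqref{MM} to the KKT set, from any $(x_0,\lambda_0)$ and for every fixed $\rho\ge\rho_0$. The choice $\theta_k=\rho$ is allowed. The theorem applies to stochastic subgradient steps and to multi-block proximal ADMM. To our knowledge, it is the first such result for general nonsmooth weakly convex objectives.

\item {\bf Bounded multipliers under nonconvex constraints.}
Theorem \ref{Theo_general} covers smooth nonlinear equalities and nonsmooth weakly convex inequalities. It proves that the multipliers are bounded, that every iterate is $O(\sqrt{\eta_k/\theta_k})$-feasible, and that the method converges. The constraint qualification is needed only at feasible points.

\item {\bf Limits of the classical method.}
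On a continuously differentiable semialgebraic problem in one variable, \eqref{MM} has an accuracy floor that smaller constant stepsizes do not lower (Proposition \ref{Prop_C1}). Our results therefore cannot extend to the whole class of \cite{XDHT}. On weakly convex problems, an error of order $\sqrt{\eta/\theta}$ can persist however large $\rho$ is (Proposition \ref{Prop_floor}).
\end{itemize}
Subgradients may be noisy throughout, but the values of $c$ are assumed to be exact.

\paragraph{Organization}
Section 2 fixes the setting. Section 3 states the main results, and Section 4 applies them to three algorithms. Section 5 gives the counterexamples, and Section 6 concludes. The main results are proved in Appendix A.

\section{Preliminaries}
\subsection{Notations}
We write $\Pi_S$ and $\N_S$ for the projection onto, and the normal cone of, a closed convex set $S$. Thus $\N_\Lambda(y)=\{s\in\Lambda^\circ:\inner{s,y}=0\}$ for $y\in\Lambda$. The constraint violation is $\feas(x):=\dist(c(x),\Lambda^\circ)=\norm{\Pi_\Lambda(c(x))}$. Along \eqref{MM} we use
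\begin{gather*}
\varepsilon_k:=\eta_k/\theta_k,\qquad \omega_k:=\varepsilon_k^{-1/2},\qquad
y_{k+1}:=y(x_{k+1},\lambda_k),\qquad r_{k+1}:=r(x_{k+1},\lambda_k),\\
Y_k:=1+\norm{y(x_k,\lambda_k)},\qquad S_k:=\norm{\lambda_k}+\omega_k\norm{r(x_k,\lambda_k)}.
\end{gather*}
By the definition of the projection,
\begin{equation}\label{Eq_normal}
y_{k+1}=\lambda_k+\rho r_{k+1},\qquad c(x_{k+1})-r_{k+1}\in\N_\Lambda(y_{k+1}).
\end{equation}
The stepsizes and $(x_0,\lambda_0)\in\X\times\R^p$ are deterministic. The iterates are adapted to a filtration $\{\mathcal F_k\}$.

\subsection{Nonsmooth analysis}
The following assumption is in force except in Proposition \ref{Prop_C1}.
\begin{assumpt}\label{Ass_f}
There is $M\ge1$ such that $\operatorname{diam}\X\le M$ and, on an open convex neighborhood of $\X$:
\begin{enumerate}
\item $f$ and $c$ are $M$-Lipschitz;
\item $f+\frac M2\norm\cdot^2$ is convex, and so is $\inner{y,c}+\frac M2\norm y\norm\cdot^2$ for each $y\in\Lambda$.
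\end{enumerate}
\end{assumpt}
This allows equality constraints with Lipschitz gradients, and weakly convex objectives and inequality constraints. Let $\partial$ be the Clarke subdifferential, and set
\[
T(x,y):=\partial f(x)+\partial\inner{y,c}(x)+\N_\X(x)\qquad(x\in\X,\ y\in\Lambda).
\]
By convex analysis, $v\in T(x,y)$ if and only if
\begin{equation}\label{Eq_sub}
\inner{v,z-x}\le L(z,y)-L(x,y)+\tfrac M2(1+\norm y)\norm{z-x}^2\qquad\forall z\in\X .
\end{equation}
In particular, $T$ has closed graph. When $c$ is affine, the factor $1+\norm y$ can be replaced by $1$.

\begin{defin}
A point $x\in\X$ is a KKT point if $0\in T(x,y)$ and $c(x)\in\N_\Lambda(y)$ for some $y\in\Lambda$. The KKT residual is
\[
\res(x):=\min\big\{1,\ \inf\{\norm{x-z}+\norm v:\ z\in\X,\ y\in\Lambda,\ c(z)\in\N_\Lambda(y),\ v\in T(z,y)\}\big\}.
\]
\end{defin}
A small residual means that $x$ is close to a point that is feasible, complementary and nearly stationary.

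We record two facts about proximal steps. With $y=y(x,\lambda)$, we have
\[
0\le L_\rho(z,\lambda)-L_\rho(x,\lambda)-\big(L(z,y)-L(x,y)\big)\le\tfrac\rho2M^2\norm{z-x}^2 .
\]
Hence every minimizer $x^+$ of $L_\rho(\cdot,\lambda)+\frac1{2\eta}\norm{\cdot-x}^2$ over $\X$ satisfies
\begin{equation}\label{Eq_prox}
\norm{x^+-x}\le2M\eta\,(1+\norm{y(x,\lambda)}),\qquad (x-x^+)/\eta\in T\big(x^+,y(x^+,\lambda)\big).
\end{equation}
The first fact follows by comparing the values at $x^+$ and $x$. The second is the optimality condition at $x^+$.

\begin{lem}[\cite{AIS}]\label{Le_seq}
Let $\eta_k>0$ and $p_k\ge0$ satisfy $\eta_k\to0$, $\sum\eta_k=\infty$, $\sum\eta_kp_k<\infty$ and $p_{k+1}-p_k\le C\eta_k$ for some $C$. Then $p_k\to0$.
\end{lem}

\section{Global Convergence}
\subsection{Admissible primal steps}
As in \cite{XDHT}, we treat the primal step as a black box. It produces $x_{k+1}\in\X$ and an $\mathcal F_{k+1}$-measurable noise vector $\xi_k$ with $\mathbb E[\xi_k|\mathcal F_k]=0$. Its defect at $z\in\X$ is
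\[
\mathcal E_k(z):=\Big\langle\frac{x_k-x_{k+1}}{\eta_k}-\xi_k,\ z-x_{k+1}\Big\rangle-L(z,y_{k+1})+L(x_{k+1},y_{k+1}).
\]
\begin{defin}\label{Def_adm}
The step is \emph{affinely admissible} if, for all $k$ and $z\in\X$,
\[
\norm{x_{k+1}-x_k}\le M\eta_kY_k,\qquad\norm{\xi_k}\le M,\qquad
\mathcal E_k(z)\le M\norm{z-x_{k+1}}^2+M\rho\eta_kY_k .
\]
It is \emph{$(\sigma,\chi)$-admissible}, where $\sigma\in[0,M]$ and $\chi\in\{0,1\}$, if whenever $Y_k\le\rho$ and $z\in\X$,
\[
\norm{x_{k+1}-x_k}\le M\eta_kY_k,\qquad\norm{\xi_k}\le\sigma Y_k^\chi,\qquad
\mathcal E_k(z)\le MY_k\norm{z-x_{k+1}}^2+M\eta_kY_k^{1+\chi}.
\]
\end{defin}
Section 4 verifies these conditions for the usual steps, after enlarging $M$ independently of $\rho$ and of the stepsizes. The value $\chi=1$ is needed only when the step linearizes a nonsmooth constraint or samples the derivatives of $c$.

\subsection{Basic assumptions and main results}
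\begin{assumpt}\label{Ass_step}
The sequences $\{\eta_k\}$, $\{\theta_k\}$ and $\{\eta_k/\theta_k\}$ are positive and nonincreasing. Moreover, $\theta_0\le\rho$, $\eta_0\le\rho^{-2}$, and $\eta_{k+1}^{-1}-\eta_k^{-1}\le1$.
\end{assumpt}
It follows that $\sum\eta_k=\infty$ and
\begin{equation}\label{Eq_slow}
\eta_k/\eta_{k+1},\quad\theta_k/\theta_{k+1},\quad\varepsilon_k/\varepsilon_{k+1}\ \in\ [1,1+\eta_k].
\end{equation}

\begin{defin}\label{Def_conv}
We say that \eqref{MM} \emph{converges on an event $G$} if both of the following hold.
\begin{enumerate}
\item There is a constant $C$ such that, for every $K$,
\[
\mathbb E\Big[1_G\sum_{k\le K}\eta_k\res(x_k)^2\Big]\le C\Big(1+\sum_{k\le K}\frac{\eta_k^2}{\theta_k}\Big).
\]
\item If $\sum\eta_k^2/\theta_k<\infty$, then almost surely on $G$ we have $\res(x_k)\to0$, every cluster point of $\{x_k\}$ is a KKT point, and $\{f(x_k)\}$ converges.
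\end{enumerate}
\end{defin}

\begin{theo}\label{Theo_affine}
Let $\Lambda=\R^p$, let $c$ be affine, and let $0$ lie in the relative interior of $c(\X)$. There is $\rho_0$, depending only on $M$, $\X$ and $c$, with the following property. For every $\rho\ge\rho_0$, all stepsizes satisfying Assumption \ref{Ass_step}, every affinely admissible step and every $(x_0,\lambda_0)$, the method \eqref{MM} converges on the whole probability space.
\end{theo}

Since the start is arbitrary, Assumption \ref{Ass_step} only has to hold from some index on. For example, $\theta_k=\rho$ and $\eta_k=(k+1)^{-a}$ give almost sure convergence for $\frac12<a\le1$. For $a=\frac12$, an iterate drawn from the first $K$ with probability proportional to $\eta_k$ has expected squared residual $O(\log K/\sqrt K)$. This is the rate of the stochastic subgradient method without functional constraints \cite{DD}.

For nonlinear constraints we use the following condition.
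\begin{cond}\label{Cond_CQ}
There is $\nu\in(0,1]$ such that all $x\in\X$ and $y\in\Lambda$ with $\dist(c(x),\N_\Lambda(y))\le\nu$ satisfy
\[
\dist\big(0,\partial\inner{y,c}(x)+\N_\X(x)\big)\ge\nu\norm y .
\]
\end{cond}
By compactness and homogeneity in $y$, this is equivalent to the Mangasarian--Fromovitz condition at each feasible $x$: no nonzero $y\in\Lambda$ satisfies both $\inner{y,c(x)}=0$ and $0\in\partial\inner{y,c}(x)+\N_\X(x)$.

\begin{theo}\label{Theo_general}
Suppose Assumption \ref{Ass_step} and Condition \ref{Cond_CQ} hold, and the step is $(\sigma,\chi)$-admissible. There are $C_1$ and $C_2\ge4M^2$, depending only on $M$ and $\nu$, with the following property. If
\[
B\ge C_2,\qquad\rho\ge C_2B,\qquad\theta_0\ge\rho^2\eta_0,\qquad\chi\theta_0\le\rho/C_2,\qquad S_0\le B,
\]
then \eqref{MM} converges on the event
\[
G:=\big\{\norm{\lambda_k}+Y_k+\omega_k\feas(x_k)\le C_1B\ \text{ for all }k\big\}.
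\]
This event is certain when $\sigma=0$. Otherwise,
\[
\mathbb P(G)\ge1-\sum_{k\ge0}\exp\Big(-\frac{\rho}{C_2\sigma^2\theta_k}\Big).
\]
\end{theo}

\begin{coro}\label{Coro_steps}
Suppose Condition \ref{Cond_CQ} holds and the step is $(\sigma,\chi)$-admissible. Let $\rho\ge C_2^2$, $\lambda_0=0$ and $\eta_k=\eta_0(1+\eta_0k)^{-a}$ with $\frac12\le a\le1$. Then \eqref{MM} converges, with bounded multipliers, on an event $G$ as follows.
\begin{enumerate}
\item Let $\sigma=\chi=0$, $\theta_k=\rho$, $\eta_0=\rho^{-2}$ and $\feas(x_0)\le1/(C_2\sqrt\rho)$. Then $G$ is certain.
\item Let $\theta_k=\theta_0/(1+\frac12\log(1+\eta_0k))$, $\theta_0\le1$, $\eta_0=\theta_0/\rho^2$ and $\feas(x_0)\le1/C_2$. Then
\[
\mathbb P(G)\ge1-(1+\rho^2/\theta_0)\exp\big(-\rho/(C_2M^2\theta_0)\big),
\]
which tends to $1$ as $\theta_0\to0$.
\end{enumerate}
\end{coro}
\begin{proof}
Apply Theorem \ref{Theo_general} with $B=\rho/C_2$, noting that $S_0=\omega_0\feas(x_0)$. In the second case, $J:=\rho/(C_2M^2\theta_0)\ge4$. So the $k$-th term of the series is at most $e^{-J}(1+\eta_0k)^{-2}$.
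\end{proof}
In both cases $\sum\eta_k^2/\theta_k<\infty$ for $a>\frac12$, and $a=\frac12$ gives the rate $O(\log^2K/\sqrt K)$.

\begin{rmk}
Some condition on $x_0$ is unavoidable, because Condition \ref{Cond_CQ} allows infeasible local minimizers of $\feas$. Suppose, as in \cite{XDHT}, that its inequality also holds for $y=\Pi_\Lambda(c(x))$ at every $x\in\X$. Then all stationary points of $L_\rho(\cdot,0)$ on $\X$ satisfy $\feas(x)\le M/(\nu\rho)$. The stochastic subgradient method on this weakly convex function, with nonsummable and square-summable steps, almost surely has a stationary cluster point \cite{DD}. For large $\rho$, holding the multiplier at zero therefore produces a valid start for Corollary \ref{Coro_steps} in finitely many steps, from any point.
\end{rmk}

\section{Applications}
In this section Assumption \ref{Ass_step} holds, and $\Delta_k:=\norm{x_{k+1}-x_k}$. The constant $C$ depends only on $M$ and, for ADMM, on the number of blocks. If $\Delta_k\le C\eta_kY_k$ and $Y_k\le\rho$, then $\rho^2\eta_k\le1$ gives
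\begin{equation}\label{Eq_young}
Y_k\Delta_k^2\le C\eta_kY_k,\qquad
\rho\Delta_k\norm{z-x_{k+1}}\le CY_k\big(\norm{z-x_{k+1}}^2+\eta_k\big).
\end{equation}
Without the restriction $Y_k\le\rho$, the boundedness of $\X$ still gives
\begin{equation}\label{Eq_young2}
\Delta_k^2+\rho\Delta_k\norm{z-x_{k+1}}\le C\rho\eta_kY_k .
\end{equation}

\subsection{The stochastic linearized method of multipliers}
The scheme of \cite[(1.3)]{XDHT} uses the step
\begin{equation}\label{Eq_SGD}
x_{k+1}=\Pi_\X\big(x_k-\eta_k(g_k+\xi_k)\big),\qquad g_k\in\partial_xL\big(x_k,y(x_k,\lambda_k)\big).
\end{equation}
\begin{prop}
If $\norm{\xi_k}\le\sigma Y_k$, then \eqref{Eq_SGD} is $(\sigma,1)$-admissible. If $\norm{\xi_k}\le\sigma$, it is $(\sigma,0)$-admissible when $c$ has an $M$-Lipschitz Jacobian, and affinely admissible when $c$ is affine.
\end{prop}
\begin{proof}
We have $\Delta_k\le2M\eta_kY_k$ and $\norm{y_{k+1}-y(x_k,\lambda_k)}\le\rho M\Delta_k$. By the projection inequality, the inner product in $\mathcal E_k(z)$ is at most $\inner{g_k,z-x_{k+1}}$. Now \eqref{Eq_sub} at $x_k$ gives
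\[
\mathcal E_k(z)\le\tfrac M2Y_k\norm{z-x_k}^2+2MY_k\Delta_k+\rho M^2\Delta_k\norm{z-x_{k+1}}.
\]
The middle term bounds the linearization error of $L(\cdot,y(x_k,\lambda_k))$ between $x_k$ and $x_{k+1}$. For smooth $c$ it can be replaced by $2M\Delta_k+MY_k\Delta_k^2$. For affine $c$, both factors $Y_k$ can be replaced by $1$. The claims follow from \eqref{Eq_young} and \eqref{Eq_young2}.
\end{proof}

\subsection{The proximal method of multipliers}
Rockafellar's method \cite{Roc} uses
\begin{equation}\label{Eq_PMM}
x_{k+1}\in\argmin_{x\in\X}\ L_\rho(x,\lambda_k)+\tfrac1{2\eta_k}\norm{x-x_k}^2 .
\end{equation}
\begin{prop}
The step \eqref{Eq_PMM} is $(0,0)$-admissible, and it is affinely admissible when $c$ is affine.
\end{prop}
\begin{proof}
Combine \eqref{Eq_sub}, \eqref{Eq_prox} and $1+\norm{y_{k+1}}\le Y_k+\rho M\Delta_k\le CY_k$.
\end{proof}

\subsection{Multi-block ADMM without a smooth block}
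Let $\X=\X_1\times\dots\times\X_N$ and $f(x)=\sum_if_i(x^i)$, and let $c$ have an $M$-Lipschitz Jacobian. Proximal ADMM performs, for $i=1,\dots,N$,
\begin{equation}\label{Eq_ADMM}
x^i_{k+1}\in\argmin_{x^i\in\X_i}\ L_\rho\big((x_{k+1}^{<i},x^i,x_k^{>i}),\lambda_k\big)+\tfrac1{2\eta_k}\norm{x^i-x_k^i}^2 .
\end{equation}
\begin{prop}
The step \eqref{Eq_ADMM} is $(0,0)$-admissible, and it is affinely admissible when $c$ is affine.
\end{prop}
\begin{proof}
Let $x^{(i)}$ be the point after $i$ block updates. By \eqref{Eq_prox} applied to block $i$,
\[
\norm{x^{(i)}-x^{(i-1)}}\le2M\eta_k\big(Y_k+\rho M\norm{x^{(i-1)}-x_k}\big).
\]
Induction on $i$ gives $\Delta_k\le C\eta_kY_k$. By separability, the block optimality conditions give $(x_k-x_{k+1})/\eta_k\in T(x_{k+1},y_{k+1})+d$, where
\[
d^i=\nabla_ic(x^{(i)})\,y(x^{(i)},\lambda_k)-\nabla_ic(x_{k+1})\,y_{k+1}.
\]
Thus $\norm d\le C(\rho+Y_k)\Delta_k$, and $\norm d\le C\rho\Delta_k$ for affine $c$. Now use \eqref{Eq_sub}, \eqref{Eq_young} and \eqref{Eq_young2}.
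\end{proof}
Theorem \ref{Theo_affine} therefore applies to $\min\{\sum_if_i(x^i):\sum_iA_ix^i=b,\ x^i\in\X_i\}$ with Lipschitz weakly convex $f_i$, whenever some feasible point lies in the relative interior of $\X$. No rank or range condition on the matrices $A_i$ is needed. The penalty and the dual stepsize stay fixed, and only the proximal weight $1/\eta_k$ grows.

\section{Counterexamples}
Both examples use constant stepsizes $\eta,\theta$ and one affine equality constraint. We write $\omega=\sqrt{\theta/\eta}$. The first shows that weak convexity cannot be replaced by path-differentiability, Clarke regularity or continuous differentiability.

\begin{prop}\label{Prop_C1}
Let $\X=[-1,1]$, $f(x)=-\frac23|x|^{3/2}$ and $c(x)=x$. For all $\rho\ge1$, $\eta\le1/\rho$, $\theta\le\rho$ and $(x_0,\lambda_0)\ne(0,0)$, the method \eqref{MM} with the noiseless step \eqref{Eq_SGD} satisfies $\limsup_k|c(x_k)|\ge1/(16\rho^2)$.
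\end{prop}
\begin{proof}
Put $\psi(x)=\operatorname{sign}(x)\sqrt{|x|}-\rho x$ and $v_k=\psi(x_k)-\lambda_k$. The only state mapped to $(0,0)$ is $(0,0)$, so $E_k:=v_k^2+\omega^2x_k^2>0$ for all $k$.

Suppose $|x_k|\le1/(16\rho^2)$ for all large $k$. On this interval $\psi$ has slope at least $\rho$, and for large $k$
\[
x_{k+1}=x_k+\eta v_k,\qquad v_{k+1}-v_k=\psi(x_{k+1})-\psi(x_k)-\theta x_{k+1}.
\]
From $v_{k+1}^2\ge v_k^2+2v_k(v_{k+1}-v_k)$ we get $E_{k+1}\ge E_k+(2\rho-\theta)\eta v_k^2$. The sequence $E_k$ is bounded, so $v_k\to0$. The displayed equations then give $x_k\to0$. Thus $E_k\to0$, although $E_k$ is positive and eventually nondecreasing.
\end{proof}

The second example shows that $\eta_k/\theta_k\to0$ is needed even with exact proximal steps. The problem depends on the parameters, but its constants $M$ and $\nu$ do not.

\begin{prop}\label{Prop_floor}
Let $\rho\ge2$ and $\rho^2\eta\le\theta\le\rho$. There are a problem in $\R^2$ with $M=3$ and $\nu=\frac12$, and a start with $S_0\le1$, for which \eqref{MM} with the step \eqref{Eq_PMM} satisfies $\limsup_k\res(x_k)\ge\frac1{12}\sqrt{\eta/\theta}$.
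\end{prop}
\begin{proof}
Put $\gamma=1/(2\rho)$ and $\delta=1/(12\omega)$, so that $\delta\le\gamma/2$. Take
\[
\X=[-\delta,\delta]\times[-1,1],\qquad f(s,t)=|t-\gamma s|-s^2/2,\qquad c(s,t)=t .
\]
At a feasible point other than the origin, the first coordinate of each element of $T$ has modulus at least $\gamma-\delta\ge\delta$. Hence $\res(s,t)\ge\delta$ when $|s|=\delta$.

Start from $x_0=(\delta,\gamma\delta)$ and $\lambda_0=0$. If the subproblems are restricted to the line $t=\gamma s$, the method becomes
\[
s_{k+1}=\Pi_{[-\delta,\delta]}\big(q(s_k-h\gamma\lambda_k)\big),\qquad\lambda_{k+1}=\lambda_k+\theta\gamma s_{k+1},
\]
where $h=\eta/(1+\gamma^2)$ and $q=(1-h(1-\rho\gamma^2))^{-1}\in(1,2]$.

We first bound $\lambda_k$ in this recursion. Suppose $\lambda_k\ge4\rho\delta$. If $s_{k+1}\le0$, then $0\le\lambda_{k+1}\le\lambda_k$. If $s_{k+1}>0$, then $s_k-s_{k+1}\ge h(\gamma\lambda_k-\delta)\ge h\gamma\lambda_k/2$, and
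\[
\lambda_{k+1}^2-\lambda_k^2\le3\theta\gamma\lambda_ks_{k+1}\le6\omega^2(s_k^2-s_{k+1}^2).
\]
So $\lambda_k^2+6\omega^2\max\{s_k,0\}^2$ does not increase while $\lambda_k\ge4\rho\delta$. Each such excursion begins with $\lambda_k\le5\rho\delta\le5\omega\delta$. By symmetry, $\lambda_k^2\le31\omega^2\delta^2<\frac14$ for all $k$.

Since $|s_{k+1}-s_k|\le2\eta(\delta+\gamma|\lambda_k|)$, it follows that $|\lambda_k+\rho\gamma s_{k+1}+\gamma(s_{k+1}-s_k)/\eta|\le1$. This is the condition for the restricted minimizer to solve the strongly convex problem \eqref{Eq_PMM}. The recursion therefore describes the actual method.

If $|s_k|<\delta$ for all large $k$, the recursion is eventually linear. Its characteristic polynomial is $\zeta^2-(1+q-qh\theta\gamma^2)\zeta+q$. This polynomial is positive at $\pm1$ and the product of its roots is $q>1$, so both roots lie outside the closed unit disc. A bounded orbit must then be zero. This is impossible, because only the zero state is mapped to zero. Hence $|s_k|=\delta$ infinitely often.
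\end{proof}

\section{Conclusion}
On weakly convex problems, the classical multiplier update works with a fixed penalty and needs neither a smooth block nor a safeguard, provided the primal steps vanish relative to the dual ones. Outside this class it can fail, which supports modifying the update as in \cite{XDHT}. We have not treated noisy constraint values or momentum steps, and we do not claim that the iterates converge to a single point.

\appendix
\section{Proofs for the Main Results}
Assumption \ref{Ass_step} holds throughout. Section A.1 builds a Lyapunov function whose error is of order $\varepsilon_k(1+\norm{\lambda_k}^2+\norm{y_{k+1}}^2)$. Section A.2 absorbs this error for affine constraints. Sections A.3 and A.4 bound the multipliers for general constraints.

\subsection{A Lyapunov function built from averages}
Fix $\ell\ge1$ and $R>0$. Put $\kappa=8\ell$ and $\alpha_k=\kappa\eta_k$, and suppose $\alpha_0\le1$. Define probability measures on $\X$ by
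\[
\pi_0=\delta_{x_0},\qquad\pi_{k+1}=(1-\alpha_k)\pi_k+\alpha_k\delta_{x_{k+1}}.
\]
Let $u_k$ be the mean of $\pi_k$, let $V_k=\int\norm{x-u_k}^2d\pi_k(x)$, and let $q_k=\norm{x_{k+1}-u_k}^2$. Then
\begin{equation}\label{Eq_avg}
\norm{x_{k+1}-u_{k+1}}^2=(1-\alpha_k)^2q_k,\qquad V_{k+1}=(1-\alpha_k)(V_k+\alpha_kq_k).
\end{equation}
In particular, $\sum_{k\le K}\eta_k\norm{x_k-u_k}^2\le\sum_{k\le K}\eta_kq_k$. Write $L_{k+1}=L(x_{k+1},y_{k+1})$, and define
\begin{align*}
m_0&=f(x_0)+\feas(x_0)^2/\varepsilon_0+\kappa\varepsilon_0\norm{\lambda_0}^2,\\
m_{k+1}&=(1-\alpha_k)m_k+\alpha_k\big(L_{k+1}+\kappa\varepsilon_k\norm{\lambda_k}^2-\tfrac\rho2\norm{r_{k+1}}^2\big).
\end{align*}

\begin{lem}\label{Le_regret}
For all $k$ and all $y\in\Lambda$,
\[
\int L(x,y)\,d\pi_k(x)+\frac{\kappa\varepsilon_k}2\norm{y-\lambda_k}^2\le m_k+2\kappa\varepsilon_k\norm y^2 .
\]
In particular, $m_k\ge\min_\X f$.
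\end{lem}
\begin{proof}
The case $k=0$ follows from $\inner{y,c(x_0)}\le\norm y\feas(x_0)$ and Young's inequality. By \eqref{Eq_normal} and $\theta_k\le\rho$,
\begin{equation}\label{Eq_dual}
L(x_{k+1},y)-L_{k+1}\le\inner{y-y_{k+1},r_{k+1}}\le\frac{\norm{y-\lambda_k}^2-\norm{y-\lambda_{k+1}}^2}{2\theta_k}-\frac\rho2\norm{r_{k+1}}^2 .
\end{equation}
Let $\Gamma_k$ be the left side of the claim. Since $\alpha_k/\theta_k=\kappa\varepsilon_k\ge\kappa\varepsilon_{k+1}$,
\[
\Gamma_{k+1}\le(1-\alpha_k)\Gamma_k+\alpha_k\big(L_{k+1}-\tfrac\rho2\norm{r_{k+1}}^2+\tfrac{\kappa\varepsilon_k}2\norm{y-\lambda_k}^2\big).
\]
By induction, this is at most $m_{k+1}+(2-\alpha_k)\kappa\varepsilon_k\norm y^2$. Finally, \eqref{Eq_slow} gives $(2-\alpha_k)\varepsilon_k\le2\varepsilon_{k+1}$.
\end{proof}

Let $\Lambda_R=\{y\in\Lambda:\norm y\le R\}$, and suppose $L(\cdot,y)+\ell\norm\cdot^2$ is convex on $\X$ for $y\in\Lambda_R$. Define
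\[
g(x)=\max_{y\in\Lambda_R}L(x,y)=f(x)+R\feas(x),\qquad\varphi(u)=\min_{z\in\X}\ g(z)+\tfrac\kappa2\norm{z-u}^2 .
\]
The minimizer $z(u)$ is unique and $\frac43$-Lipschitz in $u$, and $\nabla\varphi(u)=\kappa(u-z(u))$ is $3\kappa$-Lipschitz. Put $z_k=z(u_k)$. By the minimax theorem, there is $\bar y_k$ with
\begin{equation}\label{Eq_saddle}
\bar y_k\in\operatorname*{arg\,max}_{y\in\Lambda_R}\inner{y,c(z_k)},\qquad\kappa(u_k-z_k)\in T(z_k,\bar y_k).
\end{equation}
If $z_k$ is infeasible, then $\bar y_k=R\,\Pi_\Lambda(c(z_k))/\feas(z_k)$. If $z_k$ is feasible, then $c(z_k)\in\N_\Lambda(\bar y_k)$, and therefore
\begin{equation}\label{Eq_res}
\res(x_k)\le\norm{x_k-z_k}+\kappa\norm{u_k-z_k}.
\end{equation}
We use the three sequences
\[
W_k=m_k+\tfrac\kappa2\norm{x_k-u_k}^2+2\ell V_k,\quad
\Phi_k=\varphi(u_k)+\inner{\nabla\varphi(u_k),x_k-u_k},\quad
\Psi_k=26W_k+\Phi_k .
\]
Each is bounded below by a deterministic constant.

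\begin{lem}\label{Le_descent}
Suppose that $L(\cdot,y_{k+1})+\ell\norm\cdot^2$ is convex on $\X$, that $L(z_k,y_{k+1})\le g(z_k)$, and that for all $z\in\X$
\[
\mathcal E_k(z)+\norm{\xi_k}\norm{x_{k+1}-x_k}\le\ell\norm{z-x_{k+1}}^2+\delta_k .
\]
Put $e_k=2\kappa\varepsilon_k(R^2+\norm{y_{k+1}}^2+\norm{\lambda_k}^2)-\frac\rho2\norm{r_{k+1}}^2+\delta_k$ and $b_k=q_k+\norm{u_k-z_k}^2$. Then
\begin{align}
W_{k+1}-W_k&\le\alpha_k\big(-\ell q_k+e_k+\inner{\xi_k,u_k-x_k}\big),\label{Eq_W}\\
\Psi_{k+1}-\Psi_k&\le\alpha_k\big(-\ell b_k+26e_k+\inner{\xi_k,25u_k+z_k-26x_k}\big).\label{Eq_Psi}
\end{align}
\end{lem}
\begin{proof}
The bound on $\mathcal E_k$ gives, for $z\in\X$,
\begin{equation}\label{Eq_primal}
\tfrac\kappa2\big(\norm{x_{k+1}-z}^2-\norm{x_k-z}^2\big)\le\alpha_k\big(L(z,y_{k+1})-L_{k+1}+\ell\norm{z-x_{k+1}}^2+\delta_k+\inner{\xi_k,z-x_k}\big).
\end{equation}
Jensen's inequality and Lemma \ref{Le_regret} give
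\begin{equation}\label{Eq_Jensen}
\max\{L(u_k,y_{k+1}),\,g(u_k)\}\le m_k+\ell V_k+2\kappa\varepsilon_k(R^2+\norm{y_{k+1}}^2).
\end{equation}
Let $Q_k=\frac\kappa2(q_k-\norm{x_k-u_k}^2)$. By \eqref{Eq_avg} and $\kappa=8\ell$,
\begin{equation}\label{Eq_W0}
W_{k+1}-W_k\le Q_k+\alpha_k\big(L_{k+1}-m_k+\kappa\varepsilon_k\norm{\lambda_k}^2-\tfrac\rho2\norm{r_{k+1}}^2-2\ell q_k-2\ell V_k\big).
\end{equation}
For $z=u_k$, the left side of \eqref{Eq_primal} is $Q_k$. Combining the last three displays proves \eqref{Eq_W}.

For $z=z_k$, the left side of \eqref{Eq_primal} is $Q_k+\inner{\nabla\varphi(u_k),x_{k+1}-x_k}$. On its right side we use
\[
L(z_k,y_{k+1})\le g(z_k)\le g(u_k)-4\ell\norm{u_k-z_k}^2,\qquad\norm{z_k-x_{k+1}}^2\le2q_k+2\norm{u_k-z_k}^2 .
\]
Since $\norm{u_{k+1}-u_k}=\alpha_k\sqrt{q_k}$, the Lipschitz continuity of $\nabla\varphi$ gives
\[
\Phi_{k+1}-\Phi_k-\inner{\nabla\varphi(u_k),x_{k+1}-x_k}\le\tfrac32\kappa\alpha_k^2q_k+3\kappa\alpha_k(1-\alpha_k)q_k\le24\ell\alpha_kq_k .
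\]
With \eqref{Eq_Jensen} and \eqref{Eq_W0}, the increment of $W_k+\Phi_k$ is thus at most
\[
\alpha_k\big(24\ell q_k-2\ell\norm{u_k-z_k}^2+e_k+\inner{\xi_k,z_k-x_k}\big).
\]
Adding $25$ times \eqref{Eq_W} proves \eqref{Eq_Psi}.
\end{proof}

\begin{lem}\label{Le_finish}
Consider a sample path on which Lemma \ref{Le_descent} applies for all $k$, the two noise series in \eqref{Eq_W}--\eqref{Eq_Psi} converge, and $\sum\eta_k\max\{e_k,0\}<\infty$. Suppose that $\norm{x_k-z_k}+\norm{u_k-z_k}\to0$ and that $z_k$ is feasible for large $k$. Then the conclusions of Definition \ref{Def_conv}(2) hold on this path.
\end{lem}
\begin{proof}
The claims on residuals and cluster points follow from \eqref{Eq_saddle}, \eqref{Eq_res}, $\norm{\bar y_k}\le R$, and the closedness of the graphs of $T$ and $\N_\Lambda$. The sequences $W_k$ and $\Psi_k$ are bounded below and are nonincreasing up to convergent series, so they converge. Hence $\Phi_k$ converges, and $\Phi_k=f(z_k)+o(1)=f(x_k)+o(1)$.
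\end{proof}

\subsection{Proof of Theorem \ref{Theo_affine}}
Here $r_{k+1}=c(x_{k+1})$ is bounded. The component of $\lambda_k$ orthogonal to the span of $c(\X)$ is constant and does not affect $L$ on $\X$. We discard it, which changes $Y_k$ by at most a constant, and identify that span with $\R^p$. Constants $C$ depend only on $M,\X,c$. Constants $C_\rho$ may also depend on $\rho$ and $\lambda_0$. Thus $Y_k$ and $\norm{y_{k+1}}$ are at most $\norm{\lambda_k}+C_\rho$.

There is a feasible point $x^\circ$ in the relative interior of $\X$. Scaling a right inverse of the linear part of $c$, restricted to the subspace parallel to $\X$, gives a linear map $P$ and $s>0$ such that
\[
x^\circ-Pw\in\X,\qquad c(x^\circ-Pw)=-sw\qquad\text{whenever }\norm w\le1 .
\]

\emph{Step 1: the descent inequality.}
Take $\ell=M$, and take $\rho_0^2\ge\kappa$. If $z_k$ is infeasible, use \eqref{Eq_saddle} and the affine form of \eqref{Eq_sub} at $z=x^\circ-P\bar y_k/R$. This yields $sR+R\norm{c(z_k)}\le C$, with $C$ independent of $R$. We fix $R>C/s$, so that every $z_k$ is feasible and $L(z_k,y_{k+1})=g(z_k)$.

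Lemma \ref{Le_descent} now applies with $\delta_k=C_\rho\eta_k(1+\norm{\lambda_k})$. Since $\eta_k\le\rho\varepsilon_k$,
\begin{equation}\label{Eq_ek}
\delta_k\le\kappa\varepsilon_k\norm{\lambda_k}^2+C_\rho\varepsilon_k,\qquad
e_k\le7\kappa\varepsilon_k\norm{\lambda_k}^2-\tfrac\rho2\norm{r_{k+1}}^2+C_\rho\varepsilon_k .
\end{equation}

\emph{Step 2: a second function that controls $\varepsilon_k\norm{\lambda_k}^2$.}
Put
\[
h(\lambda,x)=\tfrac12\norm\lambda\norm{x-x^\circ}^2+\inner{P\lambda,x},\qquad
U_k=h(\lambda_k,x_k)-h(\lambda_k,u_k)+\tfrac13\varepsilon_k\norm{\lambda_k}^3 .
\]
The function $h(\lambda_k,\cdot)$ is convex, with gradient $\norm{\lambda_k}(x-z)$, where $z=x^\circ-P\lambda_k/\norm{\lambda_k}$. (If $\lambda_k=0$, take $z=x^\circ$.) Admissibility at this $z$, together with $\rho\eta_k\le1/\rho$, gives
\begin{align*}
h(\lambda_k,x_{k+1})-h(\lambda_k,x_k)&\le\norm{\lambda_k}\inner{x_{k+1}-z,x_{k+1}-x_k}\\
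&\le\eta_k\norm{\lambda_k}\big(-(s-M/\rho)\norm{\lambda_k}-\inner{\lambda_k,r_{k+1}}+C_\rho\big).
\end{align*}
Taylor's formula, $\varepsilon_{k+1}\le\varepsilon_k$ and $\varepsilon_k\theta_k=\eta_k$ give
\[
\tfrac13\varepsilon_{k+1}\norm{\lambda_{k+1}}^3-\tfrac13\varepsilon_k\norm{\lambda_k}^3\le\eta_k\norm{\lambda_k}\inner{\lambda_k,r_{k+1}}+C_\rho\eta_k(1+\norm{\lambda_k}).
\]
The two inner products cancel when these bounds are added. Next, $|h(\lambda_k,u_{k+1})-h(\lambda_k,u_k)|\le C\eta_k\norm{\lambda_k}$. Finally, $\lambda\mapsto h(\lambda,x_{k+1})-h(\lambda,u_{k+1})$ is Lipschitz with constant $C\sqrt{q_k}$. For $\rho\ge4M/s$, these four estimates and Young's inequality yield
\[
\varepsilon_k(U_{k+1}-U_k)\le\eta_k\big(-\tfrac s2\varepsilon_k\norm{\lambda_k}^2+C\norm{r_{k+1}}\sqrt{q_k}+C_\rho\varepsilon_k\big).
\]
Also $U_k\ge-C\norm{\lambda_k}+\frac13\varepsilon_k\norm{\lambda_k}^3\ge-C'\varepsilon_k^{-1/2}$ for a constant $C'$. By \eqref{Eq_slow}, $(\varepsilon_k-\varepsilon_{k+1})\varepsilon_{k+1}^{-1/2}\le3(\sqrt{\varepsilon_k}-\sqrt{\varepsilon_{k+1}})$. Hence $\widetilde U_k:=\varepsilon_kU_k+3C'\sqrt{\varepsilon_k}$ is nonnegative and satisfies $\widetilde U_{k+1}-\widetilde U_k\le\varepsilon_k(U_{k+1}-U_k)$.

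\emph{Step 3: combining the two functions.}
Let $J=2(182\kappa^2+1)/s$ and $\Theta_k=\Psi_k+J\widetilde U_k$. Neither $J$ nor $C$ depends on $\rho$. So, for $\rho_0$ large enough,
\[
JC\norm{r_{k+1}}\sqrt{q_k}\le\tfrac{\kappa\ell}2q_k+13\kappa\rho\norm{r_{k+1}}^2 .
\]
Then \eqref{Eq_Psi} and \eqref{Eq_ek} give
\[
\mathbb E[\Theta_{k+1}|\mathcal F_k]\le\Theta_k-\eta_k\,\mathbb E\big[b_k+\varepsilon_k\norm{\lambda_k}^2\,\big|\,\mathcal F_k\big]+C_\rho\eta_k\varepsilon_k .
\]
Summation and \eqref{Eq_res} prove Definition \ref{Def_con v}(1).

Now let $\sum\eta_k\varepsilon_k<\infty$. Then $\sum\eta_k^2<\infty$, so both noise series converge almost surely. Moreover, $\sum\eta_k(b_k+\varepsilon_k\norm{\lambda_k}^2)<\infty$ almost surely, and hence $\sum\eta_k\max\{e_k,0\}<\infty$. The points $u_k$ and $z_k$ move by $O(\eta_k)$ per step, so Lemma \ref{Le_seq} gives $\norm{u_k-z_k}\to0$.

Put $F_k=\norm{x_k-z_k}^2+\varepsilon_k\norm{\lambda_k}^2$, so that $\sum\eta_kF_k<\infty$. Use \eqref{Eq_primal} at the feasible point $z_k$, and bound $-L_{k+1}$ by \eqref{Eq_dual} with $y=0$. With \eqref{Eq_ek}, this gives $F_{k+1}-F_k\le O(\eta_k)(1+F_k)$. Lemma \ref{Le_seq}, applied to $\min\{F_k,1\}$, shows that $F_k\to0$. Lemma \ref{Le_finish} completes the proof.\qed

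\subsection{Boundedness of the multipliers}
In this subsection, Condition \ref{Cond_CQ} holds, $\omega_k\ge\omega_0\ge\rho$, and constants depend only on $M$ and $\nu$. The map $r(x,\lambda)$ is $M$-Lipschitz in $x$ and $\rho^{-1}$-Lipschitz in $\lambda$. Hence $\norm{r(x_{k+1},\lambda_{k+1})}\le2\norm{r_{k+1}}$, and every run of \eqref{MM} satisfies
\begin{equation}\label{Eq_S}
\begin{gathered}
Y_k\le1+S_k,\qquad\omega_k\feas(x_k)\le S_k,\\
S_{k+1}\le\norm{\lambda_{k+1}}+3\omega_k\norm{r_{k+1}},\qquad\norm{\lambda_{k+1}}\le\norm{y_{k+1}}+\omega_k\norm{r_{k+1}}.
\end{gathered}
\end{equation}
We first show that exact proximal steps damp the oscillation at a rate of order $\rho$, however high its frequency. Write $v_{k+1}=(x_{k+1}-x_k)/\eta_k$.

\begin{lem}\label{Le_damp}
There are $C_0\ge1$ and $\beta\in(0,1]$ with the following property. Let $B\ge1$ and $\rho\ge C_0B$, and run \eqref{MM} with the step \eqref{Eq_PMM} from an index $j$ with $S_j\le B$. Then, for $k\ge j$,
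\begin{equation}\label{Eq_damp}
S_k+\norm{v_{k+1}}+\norm{y_{k+1}}+\omega_k\norm{r_{k+1}}\le C_0\big(1+Be^{-\beta\rho(t_k-t_j)/12}\big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Eq_prox} and $\omega_k\eta_k\le1$, we have $-v_{k+1}\in T(x_{k+1},y_{k+1})$ and
\begin{equation}\label{Eq_one}
\norm{v_{k+1}}+\norm{y_{k+1}}+\omega_k\norm{r_{k+1}}\le C(1+S_k).
\end{equation}
Call an index $k>j$ \emph{good} if $M(1+\norm{y_k})\le\beta\rho/4$ and $\norm{r_k}\le\nu$; the number $\beta$ is chosen below. At a good index, \eqref{Eq_normal} and Condition \ref{Cond_CQ} give
\begin{equation}\label{Eq_yv}
\nu\norm{y_k}\le\norm{v_k}+M .
\end{equation}
Put $a_k=\theta_{k-1}/\eta_k$ and $E_k=\norm{v_k}^2+a_k\norm{r_k}^2$. By \eqref{Eq_slow}, $a_k\ge\omega_k^2$ and $\omega_k^2\le a_{k+1}\le(1+\eta_k)\omega_k^2$.

Suppose $k$ and $k+1$ are good, and let $w=(r_{k+1}-r_k)/\eta_k$. Then
\begin{equation}\label{Eq_dy}
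y_{k+1}-y_k=\eta_k(a_kr_k+\rho w).
\end{equation}

\emph{Step 1: dissipation.}
Add \eqref{Eq_sub} at $x_k$, tested at $x_{k+1}$, and \eqref{Eq_sub} at $x_{k+1}$, tested at $x_k$. This gives
\[
\eta_k\inner{v_{k+1}-v_k,v_{k+1}}+\inner{y_{k+1}-y_k,c(x_{k+1})-c(x_k)}\le\tfrac{\beta\rho}4\eta_k^2\norm{v_{k+1}}^2 .
\]
By \eqref{Eq_normal}, the monotonicity of $\N_\Lambda$ and \eqref{Eq_dy}, the second inner product is at least
\[
\inner{y_{k+1}-y_k,\eta_kw}=\tfrac{\eta_ka_k}2\big(\norm{r_{k+1}}^2-\norm{r_k}^2\big)+\big(\rho-\tfrac{\theta_{k-1}}2\big)\eta_k^2\norm w^2 .
\]
Since $a_{k+1}-a_k\le\eta_ka_{k+1}$ and $\beta\rho\ge4$, we obtain
\begin{equation}\label{Eq_E}
E_{k+1}-E_k\le\tfrac{\beta\rho}2\eta_kE_{k+1}-\rho\eta_k\norm w^2 .
\end{equation}

\emph{Step 2: the dissipation controls the whole velocity.}
By \eqref{Eq_normal}, $\inner{y_{k+1},c(x_{k+1})-c(x_k)}\ge\eta_k\inner{y_{k+1},w}$. Therefore \eqref{Eq_sub} at $x_{k+1}$, tested at $x_k$, gives
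\[
\tfrac12\norm{v_{k+1}}^2\le M\norm{v_{k+1}}+\norm{y_{k+1}}\norm w .
\]
Together with \eqref{Eq_yv}, this yields
\begin{equation}\label{Eq_vw}
\norm{v_{k+1}}^2+\norm{y_{k+1}}^2\le C(1+\norm w^2).
\end{equation}

\emph{Step 3: the cross term.}
Let $I_k=\inner{y_k,r_k}$. By \eqref{Eq_dy}, \eqref{Eq_vw} and $a_k\ge\rho^2$,
\[
\frac{I_{k+1}-I_k}{\eta_k}=\inner{y_{k+1},w}+a_k\norm{r_k}^2+\rho\inner{w,r_k}\ge\tfrac12a_k\norm{r_k}^2-C(1+\norm w^2).
\]
Also $a_{k+1}\norm{r_{k+1}}^2\le4a_k\norm{r_k}^2+4\norm w^2$, since $a_k\eta_k^2\le1$. Hence there is $C'\ge1$, independent of $\beta$, such that
\[
\eta_kE_{k+1}\le8(I_{k+1}-I_k)+C'\eta_k(1+\norm w^2).
\]
By \eqref{Eq_yv}, we may also assume that $\rho|I_i|\le C'(1+E_i)$ at every good index $i$.

Take $\beta=1/(16C')$ and $H_i=1+E_i-8\beta\rho I_i$. At good indices, $\frac12(1+E_i)\le H_i\le\frac32(1+E_i)$. Combining the last display with \eqref{Eq_E},
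\[
H_{k+1}-H_k\le-\tfrac{\beta\rho}2\eta_kE_{k+1}+\rho\eta_k\le-\tfrac{\beta\rho\eta_k}3\big(H_{k+1}-6/\beta\big).
\]

\emph{Step 4: induction.}
By \eqref{Eq_one}, $E_{j+1}\le CB^2$. If $j+1,\dots,k$ are all good, the recursion for $H_i$ gives $E_k\le C(1+B^2e^{-\beta\rho(t_k-t_j)/6})$. Then \eqref{Eq_S}, \eqref{Eq_yv} and \eqref{Eq_one} give \eqref{Eq_damp} at $k$, with a constant $C$ that does not depend on $C_0$. At $k=j$ the same bound follows from \eqref{Eq_one} alone. For $C_0$ large enough, this bound and $\omega_k\ge\rho\ge C_0B$ imply that $k+1$ is good.
\end{proof}

We now compare an admissible run with exact proximal runs over time windows of length $O(1/\rho)$. Each proximal run is determined at the start of its window, so the noise enters the comparison as a martingale.

\begin{prop}\label{Prop_bounded}
For suitable $C_1$ and all sufficiently large $C_2$, the event $G$ has the probability stated in Theorem \ref{Theo_general}.
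\end{prop}
\begin{proof}
Choose $\tau\ge2$ with $C_0e^{-\beta(\tau-2)/12}\le\frac1{16}$, and take $C_2\ge16C_0$. Fix $j$, and call $\{k\ge j:\rho(t_k-t_j)\le\tau\}$ its window. The steps in this window satisfy $\sum\eta_k\le(\tau+1)/\rho$.

On the event $\{S_j\le B\}$, let hats denote a run with the step \eqref{Eq_PMM} started from $(x_j,\lambda_j)$. We select its minimizers measurably, so that it is $\mathcal F_j$-measurable. Put
\[
d_k=x_k-\hat x_k,\qquad \mu_k=\lambda_k-\hat\lambda_k,\qquad p_k=r_{k+1}-\hat r_{k+1},\qquad D_k=\omega_k^2\norm{d_k}^2+\norm{\mu_k}^2 .
\]
Suppose $D_k\le B^2/64$. Lemma \ref{Le_damp}, \eqref{Eq_S} and $\omega_k\ge\rho$ give
\begin{equation}\label{Eq_C1}
\norm{\lambda_k}+Y_k+\omega_k\feas(x_k)\le C_1B
\end{equation}
for a constant $C_1$ determined by $C_0$ and $M$. For $C_2\ge C_1$ we have $Y_k\le\rho$, so admissibility applies, and $\norm{d_{k+1}-d_k}\le C\eta_kB$.

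Add the bound on $\mathcal E_k(\hat x_{k+1})$ to \eqref{Eq_sub} at $\hat x_{k+1}$, tested at $x_{k+1}$. By \eqref{Eq_normal},
\[
\inner{y_{k+1}-\hat y_{k+1},c(x_{k+1})-c(\hat x_{k+1})}\ge\inner{\mu_k+\rho p_k,p_k}.
\]
We obtain
\[
\eta_k^{-1}\inner{d_{k+1}-d_k,d_{k+1}}+\inner{\mu_k+\rho p_k,p_k}\le CB\norm{d_{k+1}}^2+C\eta_kB^{1+\chi}-\inner{\xi_k,d_{k+1}}.
\]
Since $\eta_kB^2\le1$, we may replace $d_{k+1}$ by $d_k$ on the right after enlarging $C$. Multiply by $2\theta_k$, and use $\mu_{k+1}=\mu_k+\theta_kp_k$, $\theta_k\le\rho$ and $\omega_{k+1}^2\le\omega_k^2+\theta_k$. The result is
\begin{equation}\label{Eq_D}
D_{k+1}+\rho\eta_k\omega_k^2\norm{p_k}^2\le(1+CB\eta_k)D_k+C\theta_k\eta_kB^{1+\chi}-2\theta_k\inner{\xi_k,d_k}.
\end{equation}

Let $N^j$ be the martingale with increments $-2\theta_k\inner{\xi_k,d_k}$ over the window. We stop it once $D_k>B^2/64$, and set it to zero if $S_j>B$. Its increments are bounded by $C\sigma B^2\sqrt{\theta_k\eta_k}$. The maximal Azuma--Hoeffding inequality gives
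\[
\mathbb P\big(\max N^j>B^2/128\big)\le\exp\big(-\rho/(C\sigma^2\theta_j)\big),
\]
and $N^j=0$ when $\sigma=0$. We exclude these events for all $j$, and show that $G$ then holds.

Let $S_j\le B$. We claim that, for each $k$ in the window,
\begin{equation}\label{Eq_window}
D_{k+1}+\sum_{i=j}^k\rho\eta_i\omega_i^2\norm{p_i}^2\le\frac C\rho\big(B^3+\theta_0B^{1+\chi}\big)+\frac{B^2}{128}\le\frac{B^2}{64}.
\end{equation}
The first inequality follows by induction from $D_j=0$, by summing \eqref{Eq_D}. The second holds for large $C_2$, because $B/\rho\le1/C_2$ and $\theta_0B^{\chi-1}/\rho\le1/C_2$. Hence \eqref{Eq_C1} holds throughout the window.

The indices of the window with $\rho(t_k-t_j)\ge\tau-2$ satisfy $\sum\rho\eta_k\ge1$. By \eqref{Eq_window}, one of them has $\omega_k\norm{p_k}\le B/8$. At this index, Lemma \ref{Le_damp} gives $\norm{\hat y_{k+1}}+\omega_k\norm{\hat r_{k+1}}\le B/8$. By \eqref{Eq_S},
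\[
S_{k+1}\le\norm{\hat\lambda_{k+1}}+\norm{\mu_{k+1}}+3\omega_k\norm{r_{k+1}}\le\tfrac B8+\tfrac B8+\tfrac{3B}4=B .
\]
The argument thus restarts at $k+1>j$. Starting from $S_0\le B$, we obtain \eqref{Eq_C1} for all $k$.
\end{proof}

\subsection{Proof of Theorem \ref{Theo_general}}
It remains to prove convergence on $G$. Constants may now depend on everything except the iteration index and the sample path. Take $R=2C_1B$ and $\ell=MR$. For $C_2$ large enough,
\[
\kappa\eta_0\le1,\qquad M^2\rho\eta_0\le1,\qquad\nu R>M+1,\qquad C_1B/\rho\le\nu/2 .
\]
Let $G_k\in\mathcal F_k$ be the event that \eqref{Eq_C1} holds at all indices up to $k$. On $G_k$ we have $\norm{y_{k+1}}\le Y_k+\rho M^2\eta_kY_k\le R$. So Lemma \ref{Le_descent} applies with $\delta_k=C\eta_k$, and $e_k\le C\varepsilon_k$. Multiply \eqref{Eq_Psi} by $1_{G_k}$, sum, and take expectations. The events $G_k$ decrease and $\Psi_k$ is bounded below, so
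\begin{equation}\label{Eq_sum}
\mathbb E\Big[\sum_{k\le K}1_{G_k}\eta_kb_k\Big]\le C\Big(1+\sum_{k\le K}\eta_k\varepsilon_k\Big).
\end{equation}

Put $\zeta_k=\norm{x_k-u_k}+\norm{u_k-z_k}$. We claim that, on $G_k$, the point $z_k$ is feasible whenever $\zeta_k\le\min\{\nu/(2M),1/\kappa\}$. Indeed, $\feas(x_k)\le\nu/2$, and so $\feas(z_k)\le\nu$. If $z_k$ were infeasible, the formula for $\bar y_k$ would give $\dist(c(z_k),\N_\Lambda(\bar y_k))\le\nu$. Condition \ref{Cond_CQ} and \eqref{Eq_saddle} would then give $\nu R\le M+1$, which is false.

By \eqref{Eq_res} and $\res\le1$, it follows that $\res(x_k)\le C\zeta_k$ on $G_k$. So \eqref{Eq_sum} proves Definition \ref{Def_conv}(1).

Finally, let $\sum\eta_k\varepsilon_k<\infty$. The noise series with factors $1_{G_k}$ are martingales bounded in $L^2$, so they converge almost surely. By \eqref{Eq_sum}, $\sum\eta_k\zeta_k^2<\infty$ almost surely on $G$. On $G$, the points $x_k,u_k,z_k$ all move by $O(\eta_k)$ per step. Lemma \ref{Le_seq} gives $\zeta_k\to0$, and Lemma \ref{Le_finish} completes the proof.\qed

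\end{document}
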